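\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\koniec}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\begin{document}
\title{\bf Compact solution spaces of $n$th order ODEs, and paraconformal rigidity in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The solution space of an $n$th order ODE with vanishing W\"unschmann invariants has a paraconformal structure, and for odd $n$ this geometry has a Riemannian real form. We prove that, apart from finitely many $n$, every compact manifold of this kind is flat. It is then finitely covered by a torus or by $S^{n-1}\times S^1$, and the ODE is contact trivial. No condition is placed on the torsion, curvature or symmetry. The proof rests on a Bochner inequality for the torsion, found by treating $1/n$ as a semiclassical parameter.

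We also construct compact non--flat examples with $n=9$, and complete non--flat examples for all odd $n\geq 5$.
\end{abstract}

\section{Introduction}
Let $y=Z(x,t)$ be the general solution of a holomorphic ODE
\begin{equation}\label{ode}
y^{(n)}=F(x,y,y',\dots,y^{(n-1)}),
\end{equation}
where $t$ ranges over the $n$--dimensional solution space, and put $N=n-1$. A paraconformal structure identifies each tangent space of this manifold with the space $V=V_N$ of polynomials of degree at most $N$ in a variable $z$. Locally it is given by a $V$--valued coframe $\theta(z)$, defined up to the action of $GL(2,\C)$. Dunajski and Tod \cite{DT} showed that there is such a structure, with each gradient $\d_tZ$ proportional to some $\theta(z)$, exactly when $n-2$ generalised W\"unschmann invariants of $F$ vanish (see also \cite{Dou}). Differentiating $\d_tZ=f\,\theta(z(x,t))$ at fixed $x$ gives
\begin{equation}\label{wun}
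\d\theta(z)\wedge\theta(z)\wedge\theta'(z)=0\qquad\mbox{for all }z,
\end{equation}
where $'=\p/\p z$. For $n\geq4$ this condition characterises the structures which come from ODEs \cite{K,FK}. It holds on the moduli space of rational curves of self--intersection $N$ in a complex surface. It also holds on the moduli space of Legendrian rational curves in a contact three--fold, if the contact line bundle has degree $N$ on them \cite{B91,DT,M}. Locally there are many solutions for every $n$: they depend on $2n-4$ functions of three variables \cite{FK}.

One real form of this geometry uses polynomials with real coefficients. If $n$ is odd there is a second one \cite{DG,DD}. The antipodal map of $\CP^1$ then induces a conjugation $w\mapsto\bar w$ of $V$, and $SO(3)$ acts irreducibly on its fixed space $V_\R$.

\begin{defi}
A Riemannian W\"unschmann structure on a smooth manifold $M$ of odd dimension $n$ is an $\R^+\times SO(3)$ structure, modelled on $V_\R$, whose coframes satisfy {\em(\ref{wun})}. It is flat if it locally has coframes with $\d\theta=0$.
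\end{defi}
Such a structure defines a positive definite conformal class. The flat one corresponds to $y^{(n)}=0$.

In low dimensions rational curves produce well known compact geometries. If $n=3$, curves in a surface give Einstein--Weyl spaces \cite{H}, and the compact ones were classified by Tod \cite{T}. If $n=5$, plane conics give $SU(3)/SO(3)$ \cite{DT,BN}. If $n=7$ the structure induces a conformal $G_2$ structure \cite{DG}. The examples include Bryant's weak holonomy metric on $SO(5)/SO(3)$, and the co--calibrated structure on $SU(2,1)/U(1)$ found by Doubrov and Dunajski \cite{DD}, which has compact quotients. Our main result is that this series comes to an end.

\begin{theo}\label{main}
There is an integer $n_0$ such that every Riemannian W\"unschmann structure on a closed connected manifold $M$ of dimension $n\geq n_0$ is flat. In particular $M$ is finitely covered by a torus or by $S^{n-1}\times S^1$.
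\end{theo}

The earlier rigidity results known to us need further hypotheses. Those of \cite{B91} and \cite[Theorem 1.4]{DT} assume a torsion--free connection. Those of Biswas and Dumitrescu \cite{BD} concern holomorphic structures on compact K\"ahler manifolds. In Theorem \ref{main} the vanishing of the torsion is the conclusion. It follows from a local inequality.

In Section \ref{sec_conn} we shall construct a canonical paraconformal connection $\nabla$, whose torsion is determined by a tensor $\tau$ of conformal weight $-1$. Let $\Delta=\mathrm{tr}\,\nabla^2$. In Sections \ref{sec_large} and \ref{sec_boch} we shall fix an invariant norm on $\tau$ and prove

\begin{theo}\label{bochner}
If $n\geq n_0$, every Riemannian W\"unschmann structure satisfies
\[
\Delta|\tau|^2\geq \frac1n|\tau|^4 .
\]
\end{theo}
The tensor $\tau$ is a cohomology class on the twistor line, and for large $n$ it behaves like a distribution of charge on a sphere. The negative terms in the Bochner formula stay bounded at the natural scale, while $|\nabla\tau|^2$ contains a self--energy which diverges logarithmically.

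Theorem \ref{main} is deduced in Section \ref{sec_compact}. In Section \ref{sec_ex} we shall show that each of its hypotheses is needed.

\begin{theo}\label{examples}
There exist non--flat structures satisfying {\em(\ref{wun})} of the following kinds:
\begin{enumerate}
\item Riemannian ones on closed nine--manifolds covered by $Sp(4,\R)/U(1)$;
\item Riemannian ones with a complete metric in the conformal class, for every odd $n\geq5$;
\item $GL(2,\R)$ structures on the $n$--torus, for every $n\geq5$.
\end{enumerate}
\end{theo}
Thus $n_0>9$. Our proof does not give a numerical value of $n_0$, and we do not know whether nine is the last exceptional dimension.

\section{The paraconformal connection and its torsion}\label{sec_conn}
Let $L=\OO(N)$ over $\Sigma=\CP^1$, with $N\geq4$, so that $V=H^0(\Sigma,L)$. Let $E_k$ be the bundle of symmetric $k$--linear maps from $J^1L$ to $L$. With $\p=\p/\p z$, smooth sections of $E_1$ and $E_2$ have the form
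\[
\gamma=\xi\p+\phi,\qquad X(u,v)=Auv+B(u'v+uv')+Cu'v' .
\]
We write $X(w)$ for the section of $E_{k-1}$ obtained by putting $w$ into one slot of $X$. Sections of $E_1$ form a Lie algebra, which acts on sections of $E_k$ by
$(\gamma\cdot X)(u,\dots)=\gamma(X(u,\dots))-X(\gamma u,\dots)-\cdots$. For $X=(A,B,C)$ this reads
\begin{equation}\label{action}
\gamma\cdot X=\big(\xi A'-\phi A-2\phi'B,\;\;\xi B'-(\phi+\xi')B-\phi'C,\;\;\xi C'-(\phi+2\xi')C\big).
\end{equation}
The same formulae apply to $(0,1)$--forms on $\Sigma$, with $\d\bar z$ treated as a constant factor.

The operators $P_0=1-z\p/N$ and $P_1=\p$ identify $J^1L$ with $\C^2\otimes\OO(N-1)$. Hence $E_k=S^k\C^2\otimes\OO(N-k(N-1))$. In particular $H^0(E_1)=\mathfrak{gl}(2,\C)$, $H^0(E_2)=0$, and for $N\geq6$
\begin{equation}\label{split}
H^1(E_2)\cong V_{N-2}\oplus V_{N-4}\oplus V_{N-6}.
\end{equation}
That this group controls the torsion of a Legendre moduli space is due to Merkulov \cite{M}, and connections adapted to these ODEs appear in \cite{GN,DG,CDT}. We shall need a normalisation which is explicit for all $N$.

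\begin{lemma}\label{green}
For each $E_2$--valued $(0,1)$--form $X$ there is a unique linear map $w\mapsto\gamma_w[X]$ from $V$ to smooth sections of $E_1$ such that $\db\gamma_w[X]=X(w)$, and $\gamma_w[X]$ has a double zero wherever $w$ has an $N$--fold zero.
\end{lemma}
{\bf Proof.} The $N$th powers span $V$, and a holomorphic section of $E_1=\C^2\otimes\OO(1)$ with a double zero vanishes. This gives uniqueness. Write $X(u,v)=\sum X^{ij}P_iu\,P_jv$ and set
\begin{equation}\label{kernel}
\gamma_w[X]=\sum_{i,j}\Big(\frac1\pi\int\frac{X^{ij}(s)\,(P_jw)^\sharp(s,z)}{z-s}\,\d^2s\Big)P_i,
\end{equation}
where, for $u\in V_{N-1}$,
\[
u^\sharp(s,z)=u(s)+\frac{2(z-s)u'(s)}{N-1}+\frac{(z-s)^2u''(s)}{(N-1)(N-2)} .
\]
If $u=(s-p)^{N-1}$ then $u^\sharp=(s-p)^{N-3}(z-p)^2$. So (\ref{kernel}) is a global section with the required zero, and the Cauchy--Pompeiu formula gives $\db\gamma_w[X]=X(w)$.\koniec

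Now consider forms on an open set of $M$ with values in smooth sections of $E_k$. Let $\delta X=X(\theta)$, with $\theta$ wedged on the right. The forms $\theta,\theta'$ are independent, so $\delta$ is, up to constant factors, the de Rham differential on polynomials in two variables. Therefore $\delta^2=0$, and
\begin{equation}\label{cartan}
\delta X=0\quad\Longrightarrow\quad X=\delta Y\qquad\mbox{for $E_k$--valued $X$ with }k\geq1.
\end{equation}
This is the usual extension of Cartan's lemma. Condition (\ref{wun}) says that
\[
\d\theta+\delta\Gamma=0
\]
for some $E_1$--valued one--form $\Gamma$. Applying $\db$ and (\ref{cartan}) gives $\db\Gamma=\delta T$, where $T$ is an $E_2$--valued $(0,1)$--form depending on $t\in M$. Define
\[
\tau=[T]\in H^1(E_2),\qquad \omega=\Gamma-\gamma_\theta[T].
\]
Then $\db\omega=0$, so $\omega$ takes values in $\mathfrak{gl}(2,\C)$. The freedom in $\Gamma$ is
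\begin{equation}\label{freedom}
\Gamma\to\Gamma+\delta\eta,\qquad T\to T+\db\eta ,
\end{equation}
with $\eta$ a section of $E_2$. By uniqueness in Lemma \ref{green}, $\gamma_w[\db\eta]=\eta(w)$. Hence $\tau$ and $\omega$ depend only on $\theta$. The construction commutes with conjugation, so both are real. Under a change of coframe $\tau$ transforms as a tensor of weight $-1$, and $\omega$ as an $\R\oplus\mathfrak{so}(3)$ connection. This connection is $\nabla$.

The torsion of $\nabla$ is $(v,w)\mapsto\gamma_w[T]v-\gamma_v[T]w$, an equivariant linear function of $\tau$. It is {\em trace--free}, because $V_N$ does not occur in $H^1(E_2)$.

Let $e_i$ be an orthonormal basis of $V_\R$. We use the same symbols for the frame dual to $\theta$. Harmonic forms on $\Sigma$ are taken with respect to the invariant metrics of the next section.

\begin{lemma}\label{structure}
Fix $t\in M$, let $T$ be the harmonic representative of $\tau(t)$, and put $\gamma_w=\gamma_w[T]$. There is a harmonic $E_3$--valued $(0,1)$--form $U$ such that, at $t$,
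\begin{equation}\label{first}
\nabla_w\tau=[T_w],\qquad\mbox{where}\quad T_w=U(w)-\gamma_w\cdot T,
\end{equation}
\begin{equation}\label{second}
\Delta\tau=\sum_i\big[\gamma_{e_i}\cdot(\gamma_{e_i}\cdot T)-\gamma_{e_i}[T_{e_i}]\cdot T-\gamma_{e_i}\cdot(U(e_i))-(\gamma_{e_i}\cdot U)(e_i)\big].
\end{equation}
\end{lemma}
{\bf Proof.} Choose the coframe so that $\omega(t)=0$, and use (\ref{freedom}) to make $T(t)$ harmonic. Let $D=\d+\Gamma\cdot$ and $\Omega=\d\Gamma+\Gamma\wedge\Gamma$. Since $D\theta=0$, the operator $D$ commutes with $\delta$, and $\delta\Omega=0$. Also $\db\Omega=D\db\Gamma=\delta DT$. Using (\ref{cartan}) twice we find $S$ and $U$ with
\begin{equation}\label{SU}
\Omega=\delta S,\qquad DT=\db S+\delta U .
\end{equation}
A change (\ref{freedom}) with $\eta(t)=0$ adds $\delta\,\d\eta$ to $\Omega(t)$, so we can arrange $S(t)=0$. A further change with $\eta(t)=0$ and $\d\eta(t)=\delta\beta$ preserves this, and adds $\db\beta$ to $U(t)$. So we can also make $U(t)$ harmonic. By (\ref{SU}),
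\begin{equation}\label{near}
\nabla_w\tau=\big[U(w)-\gamma_w[T]\cdot T\big]
\end{equation}
near $t$, and $e_iT=T_{e_i}$ at $t$. This proves (\ref{first}).

The Bianchi identity gives $\delta DS=0$, so $DS=\delta W$. Apply $D$ to the second equation in (\ref{SU}). At $t$, where $S$ and $\Omega$ vanish, the result is $\delta(DU+\db W)=0$. Thus $DU+\db W=\delta Y$ at $t$, with $Y$ valued in $E_4$. The invariant polynomial $\sum e_i(z)e_i(s)$ is a multiple of $(z-s)^N$, and $Y$ differentiates each argument at most once. Therefore
\[
\sum_i[(D_{e_i}U)(e_i)]=\sum_i[Y(e_i,e_i)]=0 .
\]
Now put $w=e_i$ in (\ref{near}), differentiate along $e_i$ and sum. Substituting $e_iU=D_{e_i}U-\gamma_{e_i}\cdot U$ and $e_iT=T_{e_i}$ gives (\ref{second}).\koniec

\section{Twistor lines of large degree}\label{sec_large}
In this section and the next we work at one point of $M$, with $T$ and $U$ as in Lemma \ref{structure}, and $N$ is large. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ do not depend on $N$, $T$, $U$ or on points of $\Sigma$. `Derivatives' are covariant derivatives on $\Sigma$ of any fixed order. The method is that of coherent states \cite{Ber}.

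Make $\Sigma$ a round sphere of area $\pi N$, and denote the antipodal map by $p\mapsto p^*$. A {\em standard coordinate} $z$ at $p$ has $z(p)=0$ and $z^*=-N/\bar z$. In it the metrics on $\Sigma$ and $L$ are
\[
\sigma^2|\d z|^2,\qquad |1|^2=\sigma^N,\qquad\mbox{where}\quad\sigma=(1+|z|^2/N)^{-1}.
\]
The Chern connection $\p-\sigma\bar z$ splits $J^1L$, and so gives metrics on all $E_k$. These geometries are bounded uniformly in $N$, so elliptic estimates on unit discs hold with uniform constants. Let $\rho$ and $\rho^*$ be the distances from $z$ to $p$ and $p^*$. Then
\[
\rho+\rho^*=\tfrac\pi2\sqrt N,\qquad \sigma=\cos^2(\rho/\sqrt N),\qquad\sigma^N\leq e^{-\rho^2}.
\]
Let $\mu$ be the invariant measure of total mass $N+1$. We use it for the norms $\|\cdot\|_k$ of $L^k$, and put $|\tau|=\|T\|_2$.

Let $\kappa_p\in V$ be the polynomial $1$ in a standard coordinate at $p$. It is defined up to a phase, and $\bar\kappa_p=\kappa_{p^*}$. Normalise the metric of $V$ so that $\kappa_p$ is a unit vector. Schur's lemma gives
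\begin{equation}\label{resolution}
\sum_ie_i\otimes e_i=\int\kappa_p\otimes\bar\kappa_p\,\d\mu(p).
\end{equation}

For a harmonic form, or a holomorphic or antiholomorphic section $f$, put
\[
\hat f(p)=\sup_ze^{-\rho}|f(z)|,\qquad\mbox{so that}\quad\hat f(z)\leq e^{\rho}\hat f(p).
\]
By elliptic estimates the derivatives of $f$ are $O(\hat f)$, $\sup\hat f\lesssim\|f\|_2$, and $\|\hat f\|_k\lesssim\|f\|_k$ for $k=2,4$. Since $\tau$ is real, $\hat T(p^*)=\hat T(p)$.

\subsection{Components of the torsion}
In a standard coordinate the coefficients of a $(0,1)$--form $X=(A,B,C)$ are $O((1+|z|)^2\sigma^{N/2-1}|X|)$. So for any fixed $j$
\begin{equation}\label{decay}
|X|\leq Ke^{2\rho}\quad\Longrightarrow\quad|A|+|B|+|C|\lesssim K(1+|z|)^{-j}.
\end{equation}
Similarly a triple $q=(q_A,q_B,q_C)$ of fixed polynomials is a holomorphic section of $E_2^*\otimes T^*\Sigma$ of pointwise norm $O(e^{-\rho^2/4})$. The Serre pairing is
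\[
\langle X,q\rangle=\frac1\pi\int(Aq_A+Bq_B+Cq_C)\,\d^2z .
\]
For $X=T$ define the moments $A_j=\pi^{-1}\int z^jA\,\d^2z$, and likewise $B_j,C_j$. They are $O(\hat T(p))$. Put
\[
a(p)=A_0,\qquad b(p)=B_0,\qquad c(p)=C_0 .
\]
These are the pairings of $T$ with the three constant unit triples, which we call $q^1_p,q^2_p,q^3_p$. The triples are invariant under translations of $z$ and have different weights. So they are extremal vectors of the three summands dual to (\ref{split}), and $a,b,c$ are antiholomorphic sections of line bundles, representing the three components of $\tau$. The $q^j_p$ have $L^2$ norm $\asymp1$, so by Schur orthogonality
\begin{equation}\label{schur}
|[X]|^2\asymp\sum_j\int|\langle X,q^j_p\rangle|^2\d\mu(p)
\end{equation}
for every $X$. For the same reason $T$ is recovered by integrating $a,b,c$ against the conjugates of the $q^j_p$, with bounded coefficients. Hence
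\begin{equation}\label{four}
\|T\|_4\asymp\|a\|_4+\|b\|_4+\|c\|_4 .
\end{equation}

The generator $z-z^2\p/N$ of $\mathfrak{sl}(2,\C)$ acts on $a,b,c$ as a covariant derivative at $p$. By (\ref{action}), the first two derivatives of $a$ and the first derivative of $b$ are $A_1+2B_0$, $A_2+4B_1+2C_0$ and $B_1+C_0$, up to signs and errors $O(\hat T/N)$. Therefore
\begin{equation}\label{moments}
\begin{gathered}
A_1=-2b+O(\hat a+\hat T/N),\qquad B_1=-c+O(\hat b+\hat T/N),\\
A_2=2c+O(\hat a+\hat b+\hat T/N).
\end{gathered}
\end{equation}

\subsection{The connection along a maximally null vector}
Write $\gamma_p=\gamma_{\kappa_p}[T]$, and put
\[
m=1+\min(\rho,\rho^*),\qquad\nu=(1+\rho^*)^2/N .
\]
Fix a cut--off function $\chi(|z|)\geq0$ which vanishes near $0$ and equals $1$ for $|z|\geq1$. Functions are regarded as sections of $E_1$.

\begin{lemma}\label{far}
\begin{enumerate}
\item If $X$ and its derivatives are $O(Ke^{2\rho})$, then $\gamma_{\kappa_p}[X]$ and its derivatives are $O(K)$.
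\item Let $h_p=\chi\,\sigma\,b(p)\bar z/z$. Then $\gamma_p-h_p$ and $\d h_p$ are $O(\hat T(p)\nu/m)$, together with their derivatives.
\item Fix $\epsilon>0$ and let
\[
k_p=\sigma\Big(b(p)\frac{\bar z}{z}+\frac{a(p)}z-c(p)\frac{\bar z}{z^2}\Big).
\]
On the annulus $\epsilon\leq|z|/\sqrt N\leq1/\epsilon$, both $\gamma_p-k_p$ and $\d k_p$ are $O_\epsilon(\hat b(p)/\sqrt N+\hat T(p)/N)$, together with their derivatives.
\end{enumerate}
\end{lemma}
{\bf Proof.} Let $\CC f=\pi^{-1}\int f(s)(z-s)^{-1}\d^2s$. For $w=1$, formula (\ref{kernel}) becomes
\[
\gamma_{\kappa_p}[X]=\CC(A)\,P_0+\CC(B+zA/N)\,P_1 .
\]
In terms of the Chern connection,
\[
P_0=\sigma-\frac zN(\p-\sigma\bar z),\qquad P_1=\sigma\bar z+(\p-\sigma\bar z),
\]
and $\p-\sigma\bar z$ has norm $\sigma$. If $f$ decays as in (\ref{decay}), then $\CC f=O(K/(1+|z|))$. The identity $z\,\CC f=f_0+\CC(zf)$, where $f_j$ are the moments of $f$, then gives
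\begin{equation}\label{multipole}
\CC f=f_0/z+f_1/z^2+O(K|z|^{-3}),\qquad|z|\geq1 .
\end{equation}
The first bound shows that $\gamma_{\kappa_p}[X]=O(K)$. Elliptic estimates for $\db\gamma_{\kappa_p}[X]=X(\kappa_p)$ complete the proof of (1).

By (\ref{multipole}), the norm of $\gamma_p-\chi\,b(p)z^{-1}P_1$ is
\[
\lesssim\hat T(p)\,\sigma\big((1+|z|)^{-1}+N^{-1}\big)\lesssim\hat T(p)\nu/m .
\]
Its $\db$--derivative is $O(\hat T(p)e^{\rho-\rho^2/4})$ with derivatives, and $e^{\rho-\rho^2/4}\lesssim\nu/m$. So the derivatives of this difference obey the same bound. The vector field part of $\chi\,b(p)z^{-1}P_1$ obeys it too, and the scalar part is $h_p$. The derivatives of $\chi\sigma\bar z/z$ are $O(1/m)$ where $\rho\leq\rho^*$. Where $\rho\geq\rho^*$ this function equals $u^2/(N+|u|^2)$, with $u=N/z$ a standard coordinate at $p^*$, and its derivatives are $O(m/N)$. In both regions they are $O(\nu/m)$, which proves (2).

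For (3), subtract from $\gamma_p$ the holomorphic operator
\[
a(p)z^{-1}P_0+\big(b(p)z^{-1}-c(p)z^{-2}\big)P_1 .
\]
By (\ref{moments}) and (\ref{multipole}) the difference has the stated size on a slightly larger annulus, and elliptic estimates bound its derivatives. The scalar part of the subtracted operator is $k_p$. Its vector field part, and $\d k_p$, have the stated size by inspection.\koniec

\begin{lemma}\label{Ubound}
Every harmonic $E_3$--valued $(0,1)$--form $U$ satisfies $\|U\|_2^2\lesssim\sum|[U(e_i)]|^2$. The form in Lemma \ref{structure} satisfies $\|U\|_2\lesssim|\nabla\tau|+|\tau|^2$.
\end{lemma}
{\bf Proof.} In a standard coordinate
\begin{equation}\label{Uw}
U(w)=(U_0w+U_1w',\;U_1w+U_2w',\;U_2w+U_3w').
\end{equation}
The space $H^1(E_3)$ has four inequivalent irreducible summands. By Schur's lemma the map $U\mapsto(w\mapsto[U(w)])$ multiplies lengths by a constant on each, and the images are orthogonal. The extremal vectors of the dual summands are the functionals $\pi^{-1}\int U_j\,\d^2z$, which have norm $\asymp1$. For $j\leq2$ they equal $\langle U(1),q_p^{j+1}\rangle$, and the last one is $\langle U(z),(0,0,1)\rangle-\langle U(1),(0,0,z)\rangle$. All the test vectors here have bounded norm, so the four constants are bounded below.

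The second claim now follows from (\ref{first}), since by (\ref{resolution}) and Lemma \ref{far}(1)
\[
\sum_i\|\gamma_{e_i}\cdot T\|_2^2=\int\|\gamma_p\cdot T\|_2^2\,\d\mu(p)\lesssim|\tau|^4 .
\]
\koniec

\section{The Bochner inequality}\label{sec_boch}
We shall estimate the two terms in
\begin{equation}\label{weitz}
\tfrac12\Delta|\tau|^2=|\nabla\tau|^2+(\tau,\Delta\tau).
\end{equation}
The function $\sigma$ depends only on the distance from $z$ to $p$, so we can define
\[
I=\iint\sigma(1-\sigma)\,|b(p)|^2\,|T(z)|^2\,\d\mu(p)\,\d\mu(z)\geq0 .
\]

\begin{lemma}\label{laplace}
There is a constant $K_0$, independent of $N$, such that
\[
(\tau,\Delta\tau)\geq\tfrac12I-\frac{K_0}N\big(|\tau|^4+|\tau|^2|\nabla\tau|\big).
\]
\end{lemma}
{\bf Proof.} Since $T$ is harmonic, $(\tau,[X])$ is the $L^2$ product of $T$ with $X$. We use (\ref{resolution}) to replace the sum in (\ref{second}) by an integral over $p$, and take the terms in turn.

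The section $\bar\gamma_p=\gamma_{\bar\kappa_p}[T]$ is the conjugate of $\gamma_p$, because $T$ is real. So it satisfies Lemma \ref{far}(2) with $\nu$ replaced by $\nu^*=(1+\rho)^2/N$, and $h_p$ replaced by
\[
h_p^*(z)=\overline{h_p(z^*)}=\chi(|z^*|)\,(1-\sigma)\,\overline{b(p)}\,z/\bar z .
\]
We have $|h_p|\lesssim|b(p)|\nu$, $|h_p^*|\lesssim|b(p)|\nu^*$, and
\[
h_ph_p^*=\big(\sigma(1-\sigma)+O(1/N)\big)|b(p)|^2,\qquad\nu\nu^*\lesssim\frac{m^2}N\lesssim\sigma(1-\sigma)+\frac1N .
\]
By (\ref{action}) a function $h$ acts on $E_2$ as $-h$, up to terms containing $\d h$. Therefore
\[
\gamma_p\cdot(\bar\gamma_p\cdot T)=\sigma(1-\sigma)|b(p)|^2\,T+O\Big(\frac{m|b(p)|\hat T(p)+\hat T(p)^2}N\,\hat T(z)\Big).
\]
Take the inner product with $T(z)$, and use
\[
m|b(p)||T(z)|\,\hat T(p)\hat T(z)\leq\epsilon\,m^2|b(p)|^2|T(z)|^2+\epsilon^{-1}\hat T(p)^2\hat T(z)^2
\]
with a small fixed $\epsilon$. After integration, the first term of (\ref{second}) contributes at least $I/2-O(|\tau|^4/N)$.

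For the second term apply Lemma \ref{far}(1) to $X=U(\bar\kappa_p)-\bar\gamma_p\cdot T$. With derivatives,
\[
\bar\kappa_p=O(e^{-\rho^{*2}/4})=O(e^{2\rho}/N^2),\qquad\bar\gamma_p\cdot T=O(\nu^*e^\rho\,\hat T(p)^2).
\]
So we can take $K=\hat T(p)^2/N+\|U\|_2/N^2$. Integrating over $p$, the contribution is $O(|\tau|^2(|\tau|^2+\|U\|_2)/N)$.

The last two integrands, $\gamma_p\cdot(U(\bar\kappa_p))$ and $(\gamma_p\cdot U)(\bar\kappa_p)$, are $O(|\tau|\,\nu e^{-\rho^{*2}/4}\,\hat U(z))$. Their integrals over $p$ are $O(|\tau|\hat U(z)/N)$, so they contribute $O(|\tau|^2\|U\|_2/N)$. Lemma \ref{Ubound} completes the proof.\koniec

We must now bound $\nabla\tau$ from below, although (\ref{first}) contains the arbitrary form $U$. The first step shows that $T$ cannot concentrate on a small part of $\Sigma$ when $\nabla\tau$ is small.

\begin{lemma}\label{spread}
$\|T\|_4^2\lesssim|\nabla\tau|$.
\end{lemma}
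{\bf Proof.} The tensor $\nabla\tau$ pairs with $V\otimes H^1(E_2)^*$. In a standard coordinate at $p$, write elements of this space as triples of polynomials in $s$ and $z$, where $s$ is the variable of $V$. With $r=s-z$, put
\[
Q_1=(r,-1,0),\qquad Q_2=(r^3,0,0),\qquad Q_3=(0,0,r^3).
\]
The form $U$ drops out of these three pairings, and the calculation in the Appendix gives
\begin{equation}\label{squares}
\begin{aligned}
\langle\nabla\tau,Q_1\rangle&=-a^2+O(\hat T^2/N),\\
\langle\nabla\tau,Q_2\rangle&=4b^2+O(\hat a\hat T+\hat T^2/N),\\
\langle\nabla\tau,Q_3\rangle&=-2c^2+O((\hat a+\hat b)\hat T+\hat T^2/N),
\end{aligned}
\end{equation}
with everything evaluated at $p$. Each $Q_j$ is a weight vector of bounded norm, and its weight is within a bounded distance of the extremal one. So it lies in a sum of irreducible summands of dimension at least $N$. Schur orthogonality gives $\int|\langle\nabla\tau,Q_j\rangle|^2\d\mu(p)\lesssim|\nabla\tau|^2$.

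Rescale the coframe so that $\|T\|_4=1$, and suppose that $\epsilon=|\nabla\tau|+1/N$ is at most $1$. Taking $L^2$ norms in (\ref{squares}) gives, in turn, $\|a\|_4\lesssim\epsilon^{1/2}$, $\|b\|_4\lesssim\epsilon^{1/4}$ and $\|c\|_4\lesssim\epsilon^{1/8}$. By (\ref{four}), $\epsilon$ is bounded below, and for large $N$ so is $|\nabla\tau|$.\koniec

\begin{lemma}\label{energy}
For every $\Lambda>0$ there is $N_\Lambda$ such that $|\nabla\tau|^2+I\geq\Lambda|\tau|^4/N$ whenever $N\geq N_\Lambda$.
\end{lemma}
{\bf Proof.} Otherwise there is a sequence of examples with $N\to\infty$, $|\tau|=1$ and $|\nabla\tau|^2+I\leq\Lambda/N$. Constants may now depend on $\Lambda$. Lemmas \ref{Ubound} and \ref{spread} give $\|U\|_2\lesssim1$ and $\|T\|_4^4\lesssim1/N$.

For each $p$ the set where $\sigma(1-\sigma)<\epsilon_0$ has measure $O(\epsilon_0N)$. By the Cauchy--Schwarz inequality the integral of $|T|^2$ over it is $O(\sqrt{\epsilon_0})$, which is less than $1/2$ for a small fixed $\epsilon_0$. Thus
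\begin{equation}\label{bsmall}
\|b\|_2^2\lesssim I\lesssim1/N .
\end{equation}

Fix $\epsilon>0$, and take $z$ with $\epsilon\leq|z|/\sqrt N\leq1$ in a standard coordinate at $p$. The sections $\kappa_p$ and $q^j_z$ have Gaussian decay away from $p$ and $z$ respectively. So $\langle U(\kappa_p),q^j_z\rangle$ is exponentially small in $N$. By (\ref{first}) and Lemma \ref{far}(3), applied with $\epsilon/2$,
\[
\langle\nabla_{\kappa_p}\tau,q^j_z\rangle=k_p(z)\langle T,q^j_z\rangle+O_\epsilon\Big(\Big(\frac{\hat b(p)}{\sqrt N}+\frac{\hat T(p)}N\Big)\hat T(z)+N^{-2}\Big).
\]
Square this and integrate over these pairs $(p,z)$. By (\ref{resolution}) and (\ref{schur}) the left side gives $O(|\nabla\tau|^2)=O(1/N)$. By (\ref{bsmall}) the error gives $O_\epsilon(N^{-2})$, and the term of $k_p$ containing $b(p)$ gives $O(1/N)$. Put $f=|a|^2+|b|^2+|c|^2$. Since $\sigma\geq1/2$ in this region,
\begin{equation}\label{coulomb}
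\iint_{\epsilon\leq|z|/\sqrt N\leq1}\Big|a(p)-\frac{\bar z}zc(p)\Big|^2\,\frac{f(z)}{|z|^2}\,\d\mu(p)\,\d\mu(z)\leq\frac{K_1}N+O_\epsilon(N^{-2}),
\end{equation}
where $K_1$ does not depend on $\epsilon$.

Now rescale $\Sigma$ to a fixed sphere, with coordinates $\zeta=z/\sqrt N$ and probability measure $\mu_1$. The functions $Nf$ are bounded in $L^2(\mu_1)$, and their integrals are bounded below by (\ref{schur}). The products $Na\bar c$ are sections of a line bundle which does not depend on $N$, and are also bounded in $L^2(\mu_1)$. Pass to weak limits $Nf\to G$ and $Na\bar c\to H$. Then $2|H|\leq G$ and $G\not\equiv0$. By (\ref{bsmall}), $N|b|^2\to0$ in $L^1(\mu_1)$.

For fixed $\epsilon$ the kernels in (\ref{coulomb}) are bounded, so they define compact operators on $L^2(\mu_1)$. We may therefore multiply by $N$ and pass to the limit. Letting $\epsilon\to0$ afterwards, by monotone convergence, gives
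\[
\iint_{|\zeta|\leq1}\Big(G(p)-2\,\mathrm{Re}\,\big(H(p)\zeta/\bar\zeta\big)\Big)\frac{G(\zeta)}{|\zeta|^2}\,\d\mu_1(\zeta)\,\d\mu_1(p)\leq K_1 ,
\]
where the integrand is non--negative.

Let $p$ be a Lebesgue point of $G$ with $G(p)>0$. The function $\zeta/\bar\zeta$ has mean zero on circles. So the inner integral over $2^{-j-1}\leq|\zeta|\leq2^{-j}$ tends to a positive multiple of $G(p)^2$ as $j\to\infty$. The inner integral therefore diverges for a set of $p$ of positive measure, which is a contradiction.\koniec

{\bf Proof of Theorem \ref{bochner}.} By (\ref{weitz}) and Lemma \ref{laplace},
\[
\Delta|\tau|^2\geq|\nabla\tau|^2+I-\frac{2K_0+K_0^2}N|\tau|^4 .
\]
Apply Lemma \ref{energy} with $\Lambda=2K_0+K_0^2+1$.\koniec

\section{Compact solution spaces}\label{sec_compact}
The connection $\nabla$ need not preserve a metric, and $|\tau|^2$ is a density rather than a function. As in Tod's work on Einstein--Weyl spaces \cite{T}, this is handled by the Gauduchon gauge. We shall use two known results.

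\begin{theo}[Gauduchon \cite{Ga}, see also \cite{T}]\label{gaud}
Let a connection preserve a Riemannian conformal class on a closed manifold of dimension at least three. Then the class contains a metric $g$ for which the one--form $\alpha$ defined by $\nabla g=-2\alpha\otimes g$ is co--closed.
\end{theo}
This is usually stated for torsion--free connections, but it involves only the one--form $\alpha$.

\begin{theo}[Fried \cite{Fr}]\label{fried}
A closed connected manifold with an atlas whose transition maps are Euclidean similarities is finitely covered by a flat torus or by a Hopf manifold $S^{n-1}\times S^1$.
\end{theo}

{\bf Proof of Theorem \ref{main}.} Choose a metric $g$ in the conformal class and use $g$--orthonormal coframes, so that $\alpha$ is the scalar part of $\omega$. Put $f=|\tau|^2$. It has weight $-2$, so $X=\nabla f=\d f-2f\alpha$, and the components of $X$ have weight $-3$. The components of a vector field have weight $1$, the volume form satisfies $\nabla\mathrm{vol}_g=-n\alpha\otimes\mathrm{vol}_g$, and the torsion is trace--free. Hence
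\[
\Delta f=\mathrm{div}_gX+(n-4)\,g(\alpha,X).
\]
Take $g$ as in Theorem \ref{gaud} and integrate. For $n\geq n_0$, Theorem \ref{bochner} gives
\[
\frac1n\int_Mf^2\,\mathrm{vol}_g\leq\int_M\Delta f\,\mathrm{vol}_g=-2(n-4)\int_M|\alpha|^2f\,\mathrm{vol}_g\leq0 .
\]
So $\tau$ vanishes identically.

We can now choose $\Gamma$ locally with $T=0$. Then $\Gamma=\omega$, and $\nabla$ is torsion--free. Equation (\ref{SU}) gives $\db S=-\delta U$, so $[U(w)]=0$ for all $w$. By Lemma \ref{Ubound}, $U=\db\beta$ for some $\beta$. Then $S+\delta\beta$ is holomorphic, and vanishes because $H^0(E_2)=0$. Thus $\Omega=\delta S=0$. The connection is flat and torsion--free, so its parallel coframes are closed. They define an atlas of similarities, and Theorem \ref{fried} applies.\koniec

\section{Examples}\label{sec_ex}
{\bf Proof of Theorem \ref{examples}.} In the first two cases $M$ is an open set of real curves in one of the moduli spaces described in the Introduction, and the real structure acts on each curve without fixed points. So $M$ has a Riemannian W\"unschmann structure. To see that it is not flat we compare its symmetries with those of the flat model, which form the Lie algebra $\mathfrak a=(\R\oplus\mathfrak{so}(3))\ltimes V_\R$.

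\medskip\noindent
{\bf 1. Legendrian quartics.} Give $\CP^3$ the contact structure defined by the symplectic form $\varpi=\d X_0\wedge\d X_3-2\,\d X_1\wedge\d X_2$. The smooth curve
\[
z\longrightarrow[1:z:z^3:z^4]
\]
is Legendrian. The contact line bundle $\OO(2)$ has degree $8$ on it, so it lies in a nine--dimensional moduli space. The involution
\[
(X_0,X_1,X_2,X_3)\longrightarrow(\bar X_3,-\bar X_2,-\bar X_1,\bar X_0)
\]
makes $i\varpi$ real, and acts on the curve by $z\to-1/\bar z$. The symplectic maps commuting with it form $Sp(4,\R)$.

The stabiliser of the curve in this group acts on the curve through $SO(3)$, with kernel $\pm1$. It preserves the proper subspace of $V_4$ spanned by $1,z,z^3,z^4$, and it contains the rotations of $z$. So it is compact with identity component $U(1)$, and the orbit is open in the real moduli space. This gives an invariant structure on $Sp(4,\R)/U(1)$. It is not flat, since $\mathfrak a$ does not contain $\mathfrak{sp}(4,\R)$. The group $Sp(4,\R)$ has torsion--free cocompact lattices \cite{Bo}, and the structure descends to the closed quotients.

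\medskip\noindent
{\bf 2. Curves with two poles.} In the surface $\mathbb P(\OO(N-4)\oplus\OO)$ consider the sections $y=P(x)/Q(x)$, where $P\in V_{N-2}$ and $Q\in V_2$ are real for the antipodal conjugation and have no common root. They have self--intersection $N$, and depend on $n$ real parameters.

The $n$--dimensional group $(\R^+\times SO(3))\ltimes(V_{N-4})_\R$ acts by scaling $y$, rotating $x$ and adding polynomials to $y$. Rotations act transitively on the antipodal pairs of roots of $Q$. For fixed $Q$, the class of $P$ modulo $Q$ is one non--zero complex number, and scalings and axial rotations act transitively on these. So the action is transitive with finite stabilisers. The conformal class therefore contains a homogeneous metric, which is complete.

As an $\mathfrak{so}(3)$--module the Lie algebra of this group has type $V_0+V_2+V_{N-4}$. All $\mathfrak{so}(3)$ subalgebras of $\mathfrak a$ are conjugate, and $\mathfrak a$ has type $V_0+V_2+V_N$. The first does not embed in the second, so the structure is not flat.

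\medskip\noindent
{\bf 3. Tori.} Let $u,t_0,\dots,t_{N-1}$ be periodic real coordinates, and let $s(u)$ be a non--constant real periodic function. The coframe
\[
\theta(z)=\d u+(z-s(u))\sum_{j=0}^{N-1}z^j\d t_j
\]
satisfies (\ref{wun}), because $\theta(z)/(z-s)$ is closed. The definition of $\tau$ applies to this real form too, and $\tau=0$ for a flat structure. We can take
\[
\Gamma=\frac{\d s}{\d u}\;\frac{\theta(s)-\psi\,\theta(z)}{z-s},
\]
where $\psi(z)$ has compact support and equals $1$ near the range of $s$. Then $\langle T,(1,0,0)\rangle=\d s/\d u$, so $\tau$ does not vanish.\koniec

\section*{Appendix}
{\bf Calculations leading to (\ref{squares}).} Let $Q=(Q_A,Q_B,Q_C)$ be one of the $Q_j$. By (\ref{Uw}) the contribution of $U$ to $\langle\nabla\tau,Q\rangle$ is the integral of
\[
U_0Q_A+U_1(\p_sQ_A+Q_B)+U_2(\p_sQ_B+Q_C)+U_3\,\p_sQ_C
\]
over $s=z$. This vanishes in all three cases.

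Let $w=s^j$ with $j\leq3$. By (\ref{kernel}) and (\ref{decay}), $\gamma_w$ differs from $\xi\p+\phi$, where
\[
\xi=\CC(Bw+Cw'),\qquad\phi=\CC(Aw+Bw'),
\]
by an operator whose coefficients are polynomials of degree at most two, with coefficients $O(\hat T/N)$. This difference contributes $O(\hat T^2/N)$. Integrating (\ref{action}) by parts, $-\langle(\xi\p+\phi)\cdot T,q\rangle$ is $\pi^{-1}$ times the integral of
\begin{multline*}
A\big(\xi q_A'+(\xi'+\phi)q_A\big)+B\big(\xi q_B'+(2\xi'+\phi)q_B+2\phi'q_A\big)\\
+C\big(\xi q_C'+(3\xi'+\phi)q_C+\phi'q_B\big).
\end{multline*}
The operator $\CC$ has kernel $-1/r$, and $\p\,\CC$ has the principal value kernel $-1/r^2$. Write $\tilde A=A(s)$, and so on. The three pairings are then the integrals, against $\pi^{-2}\d^2s\,\d^2z$, of
\begin{align*}
Q_1:&\quad-A\tilde A-(A\tilde B+B\tilde A)/r+(C\tilde A-A\tilde C)/r^2,\\
Q_2:&\quad3A\tilde C-rA\tilde B-r^2A\tilde A-2rB\tilde A-6B\tilde B,\\
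Q_3:&\quad-C(3\tilde C+3r\tilde B+r^2\tilde A).
\end{align*}
The two singular terms change sign when $s$ and $z$ are exchanged, so their principal values vanish. In terms of moments the integrals are
\begin{align*}
Q_1:&\quad-A_0^2,\\
Q_2:&\quad A_0(3C_0+B_1-2A_2)+2A_1^2-A_1B_0-6B_0^2,\\
Q_3:&\quad-C_0(3C_0+3B_1+A_2)+C_1(3B_0+2A_1)-A_0C_2 .
\end{align*}
Substituting (\ref{moments}) gives (\ref{squares}).

\begin{thebibliography}{99}
\bibitem{Ber} Berezin, F. A. (1975) General concept of quantization, Comm. Math. Phys. {\bf 40}, 153--174.
\bibitem{BD} Biswas, I. \& Dumitrescu, S. Holomorphic $GL(2)$--geometry on compact complex manifolds, arXiv:2004.02682.
\bibitem{BN} Bobie\'nski, M. \& Nurowski, P. Irreducible $SO(3)$ geometry in dimension five, arXiv:math/0507152.
\bibitem{Bo} Borel, A. (1963) Compact Clifford--Klein forms of symmetric spaces, Topology {\bf 2}, 111--122.
\bibitem{B91} Bryant, R. L. (1991) Two exotic holonomies in dimension four, path geometries, and twistor theory, Proc. Symp. Pure Math. {\bf 53}, 33--88.
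\bibitem{CDT} \v Cap, A., Doubrov, B. \& The, D. On C--class equations, arXiv:1709.01130.
\bibitem{Dou} Doubrov, B. Generalized Wilczynski invariants for non--linear ordinary differential equations, arXiv:math/0702251.
\bibitem{DD} Doubrov, B. \& Dunajski, M. Co--calibrated $G_2$ structure from cuspidal cubics, arXiv:1107.2813.
\bibitem{DG} Dunajski, M. \& Godli\'nski, M. $GL(2,\R)$ structures, $G_2$ geometry and twistor theory, arXiv:1002.3963.
\bibitem{DT} Dunajski, M. \& Tod, P. Paraconformal geometry of $n$th order ODEs, and exotic holonomy in dimension four, arXiv:math/0502524.
\bibitem{FK} Ferapontov, E. V. \& Kruglikov, B. Dispersionless integrable hierarchies and $GL(2,\R)$ geometry, arXiv:1607.01966.
\bibitem{Fr} Fried, D. (1980) Closed similarity manifolds, Comment. Math. Helv. {\bf 55}, 576--582.
\bibitem{Ga} Gauduchon, P. (1984) La 1--forme de torsion d'une vari\'et\'e hermitienne compacte, Math. Ann. {\bf 267}, 495--518.
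\bibitem{GN} Godli\'nski, M. \& Nurowski, P. $GL(2,\R)$ geometry of ODE's, arXiv:0710.0297.
\bibitem{H} Hitchin, N. J. (1982) Complex manifolds and Einstein's equations, Lecture Notes in Math. {\bf 970}, 73--99.
\bibitem{K} Kry\'nski, W. Paraconformal structures, ordinary differential equations and totally geodesic manifolds, arXiv:1310.6855.
\bibitem{M} Merkulov, S. A. Twistor theory, complex homogeneous manifolds and $G$--structures, arXiv:dg-ga/9502006.
\bibitem{T} Tod, K. P. (1992) Compact 3--dimensional Einstein--Weyl structures, J. London Math. Soc. {\bf 45}, 341--351.
\end{thebibliography}
\end{document}
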